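# Double affine duality from a self-dual presentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present the double affine Artin group by one generator for each element of the double affine Weyl group and two families of relations. The presentation is symmetric in the two lattices, so Cherednik's duality follows from it at once. The proof uses only elementary facts about Coxeter groups and alcoves. Its main point is that the strip between two parallel hyperplanes is convex.

## 1. Introduction

The duality theorem says that the two lattices in a double affine Artin group, or in its Hecke algebra, can be interchanged. Cherednik announced it in [Ch, Theorem 2.2], together with a topological interpretation. I know of the following proofs.

* **Ion** [Io, Theorems 2.2 and 2.3] treats all affine types except $A_{2n}^{(2)}$. He identifies the Artin group with a fundamental group, by adapting van der Lek's theorem [vdL]. The descent to Hecke algebras needs further lemmas on roots and reduced words, with $G_2$ checked separately.
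* **Macdonald** [Mac, §§3.5–3.7] verifies the dual relations by direct computation, with special arguments for some root systems (see also the account in [IS1]). **Haiman** [Ha, §§4.13–4.18] gives an algebraic proof for general root data.
* **Ion and Sahi** [IS1, IS2] obtain Coxeter-type presentations that make the duality visible. These start from refinements of van der Lek's presentation and depend on the shape of the diagram. They also give actions of congruence groups, which we do not reprove.

**What is new.** Theorem 1 is a presentation that has the same form in every type and is visibly self-dual. To my knowledge, both it and the resulting proof of duality (Theorem 2, which is Ion's theorem in full) are new.

The proof for Artin groups consists of three short lemmas and their combination. It uses no fundamental groups, no Bernstein presentation of the affine Artin group, no rank-two calculations and no case distinction on the root system. The descent to Hecke algebras distinguishes only whether the two finite root systems coincide. Section 6 shows that the same proof covers the extended groups and algebras.

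**Credit for ingredients.** Reading duality off a symmetric presentation is the strategy of [IS1]. Our generators are a variant of Cherednik's PBW monomials. Lemma 1(b) is the known alcove walk formula [Ra, Gö], which we reprove. Relation (P2) is suggested by the topological picture of [Ch, vdL, Io], and relations indexed by pairs of walls also occur for elliptic arrangements in [DP, §4]. No result from these papers is assumed.

## 2. Definitions and statements

We follow the conventions of [Io].

### Root data

Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$, with simple roots $\alpha_1,\dots,\alpha_n$ and Weyl group $W_0$. Write $\alpha^\vee=2\alpha/(\alpha,\alpha)$. Choose one of the following, and normalize so that $(\theta,\theta)=2$:

* $S=R^\vee$, and $\theta$ is the highest root of $R$;
* $S=R$, and $\theta$ is the highest short root of $R$.

If $R$ is simply laced, all roots count as short and the two choices agree. These data correspond to the irreducible affine Cartan matrices other than $A_{2n}^{(2)}$.

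In both cases $\theta$ is the highest short root of $S$. Let $\theta'$ be the highest short root of $R$, and let $A_i$ be the simple root of $S$ that is a positive multiple of $\alpha_i$. Put $Q=\mathbb ZR$ and $M=\mathbb ZS$, so that $(Q,M)\subset\mathbb Z$.

With $p=2/(\theta',\theta')$, the *dual datum* is
$$R^\iota=p^{-1/2}S,\qquad S^\iota=p^{1/2}R .$$
A superscript $\iota$ marks objects attached to it. Dualizing twice returns the original datum.

### Weyl groups

Let $W=W_0\ltimes M$, with elements $w\lambda_\mu$, and put $s_0=\lambda_\theta s_\theta$. Let $\tilde Q=Q\oplus\mathbb Z\delta$, where $\delta$ is fixed by $W_0$ and orthogonal to $V$. The group $W$ acts on $\tilde Q$ by
$$w\lambda_\mu(b)=w(b)-(b,\mu)\delta .$$
Put $\alpha_0=\delta-\theta$ and $\alpha_0^\vee=-\theta\in R^\vee$. Then $s_j(b)=b-(b,\alpha_j^\vee)\alpha_j$ for $0\le j\le n$.

The *double affine Weyl group* is $E=W\ltimes\tilde Q$. Each element is uniquely of the form
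$$g=\tau_b\,w\,\lambda_\mu\qquad(b\in\tilde Q,\ w\in W_0,\ \mu\in M),$$
and $g\mapsto\bar g:=w$ is a homomorphism. Multiplication is determined by the action of $W_0$ on the lattices, the centrality of $\tau_\delta$, and
$$\lambda_\mu\tau_\beta=\tau_\beta\lambda_\mu\tau_\delta^{-(\beta,\mu)}\qquad(\beta\in Q,\ \mu\in M).\tag{1}$$

The group $E$ has abelian normal subgroups $N_X=\{\tau_b\}$ and $N_Y=\{\tau_\delta^k\lambda_\mu\}$. Their respective complements are $W$ and $W'=\{\tau_\beta w:\beta\in Q,\ w\in W_0\}$. These are affine Weyl groups, with Coxeter generators
$$\Sigma=\{\lambda_\theta s_\theta,\ s_1,\dots,s_n\},\qquad \Sigma'=\{\tau_{\theta'}s_{\theta'},\ s_1,\dots,s_n\}.$$

### Standard facts

We use the following textbook facts ([Bo, Ch. IV–VI], [Hu, Ch. 4–5]).

**(A)** Let $\lambda_\mu$ act on $V$ as translation by $\mu$. Then $W$ acts simply transitively on the alcoves cut out by the hyperplanes $(x,\alpha^\vee)\in\mathbb Z$, $\alpha\in S$. The set $\Sigma$ consists of the reflections in the walls of
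$$C=\{x:0<(x,\alpha^\vee)<1\text{ for all }\alpha\in S^+\}.$$
The length $\ell(u)$ is the number of hyperplanes separating $C$ from $uC$. We have $\ell(s_ju)>\ell(u)$ exactly when the mirror of $s_j$ is not one of them. Any two alcoves are joined by a gallery of adjacent alcoves that crosses only hyperplanes separating the two. The same holds for $W'$, $R$, $\Sigma'$ and the corresponding alcove $C'$.

**(B)** In the Artin group of a Coxeter group, the product $T_u$ of generators along a reduced word for $u$ depends only on $u$. Hence $T_{uv}=T_uT_v$ when lengths add.

**(C)** If $P$ is a standard parabolic subgroup and $u$ is the shortest element of $Pu$, then $\ell(vu)=\ell(v)+\ell(u)$ for all $v\in P$.

Counting the hyperplanes between $w^{-1}C$ and $C+\mu$ gives
$$\ell(w\lambda_\mu)=\sum_{\alpha\in S^+}\big|(\mu,\alpha^\vee)+\chi(w\alpha)\big|,\tag{2}$$
where $\chi$ is the indicator function of the negative roots.

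### The Artin group and the Hecke algebra

The *double affine Artin group* $\mathcal A$ is generated by $T_0,\dots,T_n$ and $X_b$ for $b\in\tilde Q$. The $T_j$ satisfy the braid relations of $W$, we have $X_bX_c=X_{b+c}$, the element $X_\delta$ is central, and for $0\le j\le n$
$$T_jX_b=X_bT_j\ \text{ if }(b,\alpha_j^\vee)=0,\qquad T_jX_bT_j=X_{s_jb}\ \text{ if }(b,\alpha_j^\vee)=-1.\tag{3}$$

By (2), length is additive on antidominant translations. So there is a unique homomorphism $\mu\mapsto Y_\mu$ from $M$ to $\mathcal A$ with $Y_\mu=T_{\lambda_\mu}$ for antidominant $\mu$. These are the elements $Y_\mu$ of [Io, Remark 1.4].

Let $K$ be a commutative ring with units $q,t_0^{1/2},\dots,t_n^{1/2}$ and an involutive automorphism that inverts them. Assume that $t_j^{1/2}$ depends only on the conjugacy class of $\bar s_j$ in $W_0$. The field of rational functions used in [Io] is an example. Put $c_j=t_j^{1/2}-t_j^{-1/2}$, and call a unit $Z$ *$c$-quadratic* if $Z-Z^{-1}=c$.

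The *double affine Hecke algebra* $\mathcal H$ is the quotient of $K[\mathcal A]$ by $X_\delta=q^{-1}$ and the following relations:

* **(H1)** $T_i$, $\ Y_{-A_i}T_i^{-1}$ and $T_i^{-1}X_{\alpha_i}$ are $c_i$-quadratic for $1\le i\le n$;
* **(H2)** $T_0^{-1}X_{\alpha_0}$ is $c_0$-quadratic.

The algebra $\mathcal H^\iota$ is defined with the same $q,t_1^{1/2},\dots,t_n^{1/2}$.

### Results

Call a map $f$ from $E$ to a group $G$ *admissible* if, for all $g\in E$:

* **(P1)** $f(xg)=f(x)f(g)$ and $f(gy)=f(g)f(y)$ for all $x\in N_X$ and $y\in N_Y$;
* **(P2)** $f(sgs')=f(sg)\,f(g)^{-1}f(gs')$ for all $s\in\Sigma$ and $s'\in\Sigma'$ with $\overline{sg}\ne\overline{gs'}$.

Define $F:E\to\mathcal A$ by
$$F(\tau_b\,w\,\lambda_\mu)=X_b\,T_{w^{-1}}^{-1}\,Y_\mu .$$

**Theorem 1.** *The map $F$ is admissible, and every admissible map $f:E\to G$ equals $\psi\circ F$ for a unique homomorphism $\psi:\mathcal A\to G$. In other words, $\mathcal A$ is presented by the generators $F(g)$ and the relations* (P1), (P2).

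**Theorem 2 (duality).** *There is a unique isomorphism $\phi:\mathcal A\to\mathcal A^\iota$ such that*
$$T_i\mapsto (T_i^\iota)^{-1},\qquad Y_\mu\mapsto X^\iota_{\mu/\sqrt p},\qquad X_\beta\mapsto Y^\iota_{\sqrt p\,\beta},\qquad X_\delta\mapsto X^\iota_{-\delta}$$
*for $1\le i\le n$, $\mu\in M$ and $\beta\in Q$. Extended by the involution of $K$, it induces a ring isomorphism $\mathcal H\to\mathcal H^\iota$. In both cases the inverse is $\phi^\iota$.*

## 3. Three lemmas

For $g=\tau_bw\lambda_\mu$ and $0\le j\le n$, put
$$\varepsilon_j(g)=\begin{cases}+1&\text{if }w^{-1}\alpha_j^\vee<0,\\-1&\text{if }w^{-1}\alpha_j^\vee>0,\end{cases}\qquad\quad h_j(g)=(b,\alpha_j^\vee)-\tfrac12\varepsilon_j(g).$$
Note that $\varepsilon_j(s_jg)=-\varepsilon_j(g)$.

Call $u=w\lambda_\mu\in W$ *deep* if $(\mu,\alpha^\vee)\le-2$ for all $\alpha\in S^+$. Finitely many elements of $W$ can always be made deep simultaneously, by multiplying them on the right by a suitable $\lambda_\nu$.

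**Lemma 1.**

(a) *If $u\in W$ is deep, then $F(u)=T_u$ and $\ell(s_ju)=\ell(u)+\varepsilon_j(u)$.*

(b) *For all $u\in W$ we have $F(s_ju)=T_j^{\varepsilon_j(u)}F(u)$.*

*Proof.* (a) Let $u=w\lambda_\mu$. By (2), $\ell(\lambda_\mu)=\ell(w^{-1})+\ell(u)$. Hence $Y_\mu=T_{w^{-1}}T_u$, which says that $F(u)=T_u$.

Every positive coroot of $S$ takes values $<-1$ on $C+\mu$. So on $uC=w(C+\mu)$, a coroot $\gamma$ of $S$ takes values $>1$ if $w^{-1}\gamma<0$, and values $<-1$ otherwise. The side of the mirror of $s_j$ that contains $C$ is $(x,A_j^\vee)>0$ for $j\ge1$, and $(x,-\theta)>-1$ for $j=0$. Thus $uC$ lies on that side exactly when $\varepsilon_j(u)=1$. Now apply (A).

(b) Replacing $u$ by $u\lambda_\nu$ multiplies both sides on the right by $Y_\nu$. So we may assume that $u$ and $s_ju$ are deep. The claim then follows from (a) and (B). ∎

For any map $f:E\to G$, write
$$D_j(g)=f(s_jg)\,f(g)^{-1}.$$
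The next two lemmas show that (P2) and (3) express the same property of $D_j$.

**Lemma 2.** *Suppose $f$ satisfies* (P1). *Then $f$ satisfies* (P2) *if and only if, for each $j$, $D_j(g)$ depends only on $h_j(g)$.*

*Proof.* To $g=\tau_{\beta+k\delta}\,w\lambda_\mu$ attach the alcove $\mathfrak a(g)=\beta+wC'$. By (A), this identifies $E/N_Y\cong W'$ with the set of alcoves of $W'$. By (P1), $D_j(gy)=D_j(g)$ for $y\in N_Y$. So $D_j$ is a function of the alcove $\mathfrak a(g)$.

The hyperplanes $(x,\alpha_j^\vee)\in\mathbb Z$ cut $V$ into strips. The alcove $\mathfrak a(g)$ lies in the strip
$$\big|(x,\alpha_j^\vee)-h_j(g)\big|<\tfrac12 .$$
Thus $D_j$ depends only on $h_j$ exactly when it is constant on the alcoves of each strip.

The alcoves adjacent to $\mathfrak a(g)$ are the $\mathfrak a(gs')$ with $s'\in\Sigma'$. The reflection in the common wall has linear part $\bar g\,\bar s'\,\bar g^{-1}$. The two alcoves lie in the same strip exactly when this differs from $\bar s_j$, that is, when $\overline{s_jg}\ne\overline{gs'}$. Moreover, the equation in (P2) for $s=s_j$ can be rewritten as $D_j(gs')=D_j(g)$.

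So (P2) says that $D_j$ agrees on *adjacent* alcoves of the same strip. By (A), any two alcoves of a strip are joined by a gallery inside that strip. This proves the equivalence. ∎

**Lemma 3.** *Suppose $f$ satisfies* (P1), *and put $Z_b=f(\tau_b)$. Suppose that $U_j\in G$ satisfies*
$$f(s_ju)=U_j^{\varepsilon_j(u)}f(u)\qquad\text{for all }u\in W.\tag{4}$$
*Then $D_j(g)$ depends only on $h_j(g)$ if and only if the relations* (3) *hold for this $j$, with $U_j,Z_b$ in place of $T_j,X_b$.*

*Proof.* By (P1), $b\mapsto Z_b$ is a homomorphism. Let $g=\tau_bu$ with $u\in W$, and put $\varepsilon=\varepsilon_j(u)$. Since $s_jg=\tau_{s_jb}\,s_ju$, we have
$$D_j(g)=Z_{s_jb}\,U_j^{\varepsilon}\,Z_{-b},\qquad h_j(g)=(b,\alpha_j^\vee)-\varepsilon/2 .$$
Every pair $(b,\varepsilon)\in\tilde Q\times\{\pm1\}$ occurs. Compare two pairs $(b,\varepsilon)$ and $(b',\varepsilon')$, and put $c=b-b'$. We see that $D_j$ depends only on $h_j$ exactly when
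$$Z_{s_jc}\,U_j^{\varepsilon}=U_j^{\varepsilon'}Z_c\qquad\text{whenever }(c,\alpha_j^\vee)=(\varepsilon-\varepsilon')/2 .$$
For $\varepsilon=\varepsilon'$ this is the first relation in (3). For $(\varepsilon,\varepsilon')=(-1,1)$ it is the second. For $(\varepsilon,\varepsilon')=(1,-1)$ it is the second again, applied to $s_jc$. ∎

## 4. Proof of Theorem 1

The map $F$ satisfies (P1) by its definition and the centrality of $X_\delta$. By Lemma 1(b), it satisfies (4) with $U_j=T_j$. Since (3) holds in $\mathcal A$, Lemmas 3 and 2 show that $F$ satisfies (P2).

Now let $f:E\to G$ be admissible, and put $Z_b=f(\tau_b)$. We find elements $U_j$ that, together with the $Z_b$, satisfy the defining relations of $\mathcal A$.

*Lattice relations.* By (P1), $b\mapsto Z_b$ is a homomorphism. Since $\tau_\delta$ is central and lies in $N_X\cap N_Y$, (P1) also shows that $Z_\delta$ commutes with every $f(g)$.

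*Relations (3).* All $u\in W$ with $\varepsilon_j(u)=1$ have $h_j(u)=-\frac12$. By Lemma 2, $D_j$ takes a single value on them, which we call $U_j$. If $\varepsilon_j(u)=-1$, then $D_j(u)=D_j(s_ju)^{-1}=U_j^{-1}$. Thus (4) holds, and Lemmas 2 and 3 give (3).

*Braid relations.* Let $j\ne k$, and suppose $s_js_k$ has finite order $m$. Choose $\nu$ so that every element of the finite coset $\langle s_j,s_k\rangle\lambda_\nu$ is deep. Let $u$ be the shortest element of this coset, and let $v$ be the longest element of $\langle s_j,s_k\rangle$.

Pass from $u$ to $vu$ by left multiplication, one letter at a time, along either reduced word for $v$. By (C), each step increases the length. By Lemma 1(a), each exponent in (4) is therefore $+1$. Hence
$$\underbrace{U_jU_kU_j\cdots}_{m}=f(vu)f(u)^{-1}=\underbrace{U_kU_jU_k\cdots}_{m}.$$

It follows that $T_j\mapsto U_j$, $X_b\mapsto Z_b$ defines a homomorphism $\psi:\mathcal A\to G$. The maps $\psi\circ F$ and $f$ both send $1$ to $1$ and both satisfy (4), so they agree on $W$. By (P1) they agree on $E=N_XW$. Finally, $\psi$ is unique because the elements $F(s_j)=T_j^{\pm1}$ and $F(\tau_b)=X_b$ generate $\mathcal A$. ∎

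## 5. Proof of Theorem 2

### Artin groups

The assignments
$$w\mapsto w,\qquad \lambda_\mu\mapsto\tau^\iota_{\mu/\sqrt p},\qquad \tau_\beta\mapsto\lambda^\iota_{\sqrt p\,\beta},\qquad\tau_\delta\mapsto\tau^\iota_{-\delta}$$
respect (1) and the action of $W_0$. So they define an isomorphism $\sigma:E\to E^\iota$. Put $g^*=\sigma(g)^{-1}$. The map $g\mapsto g^*$ reverses products and carries
$$N_X,\ N_Y,\ \Sigma,\ \Sigma'\qquad\text{to}\qquad N_Y^\iota,\ N_X^\iota,\ (\Sigma')^\iota,\ \Sigma^\iota .$$

Conditions (P1) and (P2) are unchanged when we reverse products in both the source and the target and exchange $N_X\leftrightarrow N_Y$, $\Sigma\leftrightarrow\Sigma'$. Since $F^\iota$ is admissible, so is $g\mapsto F^\iota(g^*)^{-1}$. Theorem 1 gives a homomorphism $\phi:\mathcal A\to\mathcal A^\iota$ with
$$\phi(F(g))=F^\iota(g^*)^{-1}.$$

Taking $g=s_i,\lambda_\mu,\tau_\beta,\tau_\delta$ gives the four formulas in Theorem 2. They determine $\phi$, because $T_0=F(s_0)=T_{s_\theta}^{-1}Y_{-\theta}$ by Lemma 1(b). Since $g^{**}=g$, the maps $\phi$ and $\phi^\iota$ are mutually inverse.

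### Hecke algebras

Extend $\phi$ to $K[\mathcal A]$ by the involution of $K$. It suffices to show that $\phi$ sends the defining relations of $\mathcal H$ to relations valid in $\mathcal H^\iota$, since the same argument then applies to $\phi^\iota$.

The relation $X_\delta=q^{-1}$ goes to $X^\iota_{-\delta}=q$, which holds. Since $c_j\mapsto-c_j$, the relation "$Z$ is $c_j$-quadratic" goes to "$\phi(Z)^{-1}$ is $c_j$-quadratic". The map $Z\mapsto\phi(Z)^{-1}$ sends the three elements in (H1) to the three corresponding elements of $\mathcal A^\iota$, interchanging the last two.

It remains to treat (H2). Put $B=T_0^{-1}X_{\alpha_0}$.

*Suppose $S=R$.* Then the datum is self-dual, and $B=Y_\theta T_{s_\theta}X_{-\theta}X_\delta$. Since $\phi(T_w)=T_{w^{-1}}^{-1}$ for $w\in W_0$, we get, as in [Io],
$$\phi(B)=X_\theta T_{s_\theta}^{-1}Y_{-\theta}X_{-\delta}=B^{-1}.$$
So (H2) goes to itself.

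*Suppose $S\ne R$.* We show that (H2) follows from (H1). Here $R$ is irreducible of rank at least two, so some root $\gamma$ is neither orthogonal nor proportional to $\theta$. Since $\theta$ is long, we may choose the sign of $\gamma$ so that $(\gamma,\alpha_0^\vee)=-1$. Then (3) gives $T_0X_\gamma T_0=X_{\gamma+\alpha_0}$, that is,
$$B=X_\gamma T_0X_\gamma^{-1}.$$

Next choose $w\in W_0$ and $i\ge1$ with $wA_i=\theta$. Then $s_0w=ws_i\lambda_{-A_i}$, $\ \varepsilon_0(w)=1$ and $\ell(ws_i)>\ell(w)$. So Lemma 1(b) gives
$$T_0F(w)=F(s_0w)=F(w)\,T_i^{-1}Y_{-A_i}.$$
Thus $B$ is conjugate in $\mathcal A$ to $Y_{-A_i}T_i^{-1}$. Also $c_0=c_i$, because $s_\theta=ws_iw^{-1}$. Hence (H2) follows from (H1). ∎

## 6. Extended groups and algebras

This section is not needed for Ion's theorem. It covers the versions with larger lattices, such as weight lattices.

Replace $Q$ and $M$ by any lattices between the root and weight lattices of $R$ and $S$ respectively, and put $Q^\iota=p^{-1/2}M$ and $M^\iota=p^{1/2}Q$. Choose a positive integer $e$ with $(Q,M)\subset\frac1e\mathbb Z$, and replace $\mathbb Z\delta$ by $\frac1e\mathbb Z\delta$ throughout. In particular $X_{\delta/e}$ is central. In $\mathcal H$ it equals $q^{-1/e}$, where $q^{1/e}\in K$ is inverted by the involution.

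Let $\Omega\subset W$ and $\Omega'\subset W'$ be the stabilizers of $C$ and $C'$. The extended group $\mathcal A$ has additional generators $T_\pi$ for $\pi\in\Omega$, with relations
$$T_\pi T_\rho=T_{\pi\rho},\qquad T_\pi X_b=X_{\pi b}T_\pi,\qquad T_\pi T_j=T_kT_\pi\ \text{ if }\pi s_j=s_k\pi.\tag{5}$$
As usual, $\ell(\pi u)=\ell(u)$ and $T_{\pi u}=T_\pi T_u$. Add to the definition of admissibility the self-dual condition

* **(P3)** $f(\pi g)=f(\pi)f(g)$ and $f(g\pi')=f(g)f(\pi')$ for all $\pi\in\Omega$ and $\pi'\in\Omega'$.

**Proposition.** *Theorems 1 and 2 hold in this setting, with $\phi(X_{\delta/e})=X^\iota_{-\delta/e}$.*

*Proof.* Formula (2) and Lemmas 1 and 3 are unchanged. In Lemma 2, the alcoves now correspond to the cosets $g\,\Omega'N_Y$. The "if" direction is unchanged, and the "only if" direction holds when $f$ also satisfies (P3).

We check (P3) for $F$. Making $u$ and $\pi u$ deep shows that $F(\pi u)=T_\pi F(u)$ for $u\in W$. By (5), $F(\pi g)=T_\pi F(g)$ for all $g\in E$.

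Now consider the function $g\mapsto F(g)^{-1}F(g\pi')$. It is invariant under left multiplication by $N_X$ and by $\Omega$. Since $\mathfrak a(g\pi')=\mathfrak a(g)$, we have $h_j(g\pi')=h_j(g)$, and so $D_j(g\pi')=D_j(g)$ by Lemma 3. The function is therefore also invariant under left multiplication by each $s_j$. Hence it is constant, equal to $F(\pi')$.

Conversely, let $f$ be admissible. The elements $f(\pi)$ satisfy the first two relations in (5), by (P1) and (P3). Suppose $\pi s_j=s_k\pi$. Then $\bar\pi\alpha_j^\vee$ is a positive multiple of $\alpha_k^\vee$, since both are inward normals to the same wall of $C$. For $u\in W$ with $\varepsilon_j(u)=1$ we thus have $\varepsilon_k(\pi u)=1$, and
$$f(\pi)U_jf(u)=f(\pi s_ju)=f(s_k\pi u)=U_kf(\pi)f(u).$$
This is the third relation in (5).

The rest of §§4–5 now applies, with $\psi(T_\pi)=f(\pi)$ and $T_\pi=F(\pi)$. ∎

## References

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Ch. IV–VI, Hermann, 1968.

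[Ch] I. Cherednik, Double affine Hecke algebras, Knizhnik–Zamolodchikov equations, and Macdonald's operators, *Internat. Math. Res. Notices* 1992, no. 9, 171–180.

[DP] E. Delucchi and R. Pagaria, The homotopy type of elliptic arrangements, arXiv:1911.02905.

[Gö] U. Görtz, Alcove walks and nearby cycles on affine flag manifolds, arXiv:math/0610839.

[Ha] M. Haiman, Cherednik algebras, Macdonald polynomials and combinatorics, *Proceedings of the ICM, Madrid 2006*, Vol. III, European Mathematical Society, 2006.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[Io] B. Ion, Involutions of double affine Hecke algebras, arXiv:math/0111010.

[IS1] B. Ion and S. Sahi, Triple groups and Cherednik algebras, *Contemp. Math.* 417 (2006); arXiv:math/0304186.

[IS2] B. Ion and S. Sahi, Double affine Hecke algebras and congruence groups, *Mem. Amer. Math. Soc.* 268 (2020), no. 1305; arXiv:1506.06417.

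[Mac] I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.

[Ra] A. Ram, Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux, arXiv:math/0601343.

[vdL] H. van der Lek, *The homotopy type of complex hyperplane complements*, Ph.D. thesis, Katholieke Universiteit Nijmegen, 1983.
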